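\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\mathfrak e}
\newcommand{\R}{\mathbb R}
\newcommand{\Lu}{\overline L}
\newcommand{\Ll}{\underline L}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Asymptotics of short-range functionals from a single grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hardin, Saff, and Vlasiuk that derives the asymptotics and the limiting distribution of minimizers of a short-range functional, on any compact subset of $\R^d$, from the existence of asymptotics on cubes. The set is compared directly with a fine grid of equal cubes. This yields one two-sided estimate, from which the existence of the limit, its power-law dependence on volume, and uniform distribution all follow. No functional equation for the cube limits is needed, and no covering or differentiation theorem.
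\end{abstract}

\section{Introduction}
\subsection{Short-range energies and their asymptotics}

Point configurations with a prescribed distribution are often produced by minimizing a functional in which nearby points matter most. Two standard examples on a compact set $A\subset\R^d$ are the hypersingular Riesz energy and the quantization error,
\[
  \sum_{i\ne j}\|x_i-x_j\|^{-s}\quad(s>d),
  \qquad\qquad
  \int_A\min_i\|y-x_i\|^p\,dy\quad(p>0).
\]
For the asymptotics of the first, see Hardin and Saff \cite{HS} and the monograph \cite{BHS}; for the second, see Zador \cite{Z}, Graf and Luschgy \cite{GL}, and Gruber \cite{G}. Hardin, Saff, and Vlasiuk \cite{HSV} isolated the properties common to the two problems. Their main theorem \cite[Thm.~1.1]{HSV} says that these properties force the minimal values to be governed by a power of the volume of $A$, and the minimizers to be uniformly distributed. Scale invariance is not assumed, so the power law has to be proved even for cubes.

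The proof in \cite{HSV} works through successively larger classes of sets. It computes the asymptotics on unions of unequal cubes (Lemma~2.7 there) and shows by rearrangement that they depend only on volume (Lemma~2.9). It identifies this dependence by theorems of Karamata and Acz\'el--Dar\'oczy, and reaches compact sets through the Lebesgue density and Vitali covering theorems (Theorem~2.16). The limiting distribution takes a further argument, based on absolute continuity, differentiation of measures, and an exchange of mass between two points (Theorem~3.6).

Later treatments of particular functionals start from stronger properties. The nearest neighbor energies of \cite{HSV2} are scale invariant and stable on general compact sets. For covering and polarization, Anderson, Reznikov, Vlasiuk, and White \cite{ARVW} reach compact sets by outer approximation with dyadic cubes, without a density theorem. They take as input the formula on Jordan-measurable sets and a stability property on general sets. Cohn and Salmon \cite{CS} develop related axioms for packing bounds.

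The purpose of this note is to prove \cite[Thm.~1.1]{HSV} under its original hypotheses, with no intermediate class of sets. We do not revisit the weighted and embedded extensions in \cite{HSV}, or the verification of the hypotheses in examples.

\subsection{Notation and basic definitions}

Fix an open set $\Omega\subset\R^d$. Compact sets are nonempty and contained in $\Omega$, cubes are closed and axis-parallel, and $|A|$ is the Lebesgue measure of $A$. A \emph{configuration} $\omega_N$ is a multiset of $N$ points; its \emph{counting measure} is $\frac1N\sum_{x\in\omega_N}\delta_x$.

An \emph{interaction functional} assigns a value $\e(\omega_N,A)\in[0,\infty]$ to a configuration and a compact set, and is lower semicontinuous in $\omega_N$. If $\e$ is given only for $N\ge N_0$, we extend it to $0\le N<N_0$ by arbitrary values in $[0,\infty]$. Given a positive function $\tau$, put
\[
  E_N(A)=\min_{\omega_N\subset A}\e(\omega_N,A),\qquad
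  \Ll(A)=\liminf_{N\to\infty}\frac{E_N(A)}{\tau(N)},\qquad
  \Lu(A)=\limsup_{N\to\infty}\frac{E_N(A)}{\tau(N)}.
\]
We write $L(A)$ for the common value when $\Ll(A)=\Lu(A)$.

\subsection{Overview of results}

The hypotheses of the following theorem are spelled out in Section~\ref{sec:general}.

\begin{theorem}[Hardin--Saff--Vlasiuk]\label{thm:main}
Let $\tau$ be a positive monotone function such that
\begin{equation}\label{eq:rate}
  \lim_{u\to\infty}\frac{\tau(tu)}{\tau(u)}=w(t)
\end{equation}
for all $t$ in a set $T\subset(0,\infty)$ of positive measure, where $w$ is strictly convex. Let $\e$ be a set-monotonic interaction functional that
\begin{itemize}
\item[\rm(a)] has translation-invariant asymptotics on cubes,
\item[\rm(b)] is short-range, and
\item[\rm(c)] has the continuity property on cubes.
\end{itemize}
Then there are $\sigma\in(-\infty,-1)\cup(0,\infty)$ and $C\in(0,\infty)$ such that
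\begin{itemize}
\item[\rm(A)] the limit \eqref{eq:rate} equals $t^{1+\sigma}$ for every $t>0$, and $\sgn\sigma\cdot\tau$ is nondecreasing;
\item[\rm(B)] $L(A)=C|A|^{-\sigma}$ for every compact $A\subset\Omega$;
\item[\rm(C)] if $|A|>0$, the counting measures of any sequence of minimizers on $A$ converge weak$^*$ to the normalized Lebesgue measure on $A$.
\end{itemize}
\end{theorem}

Negative powers of $0$ are understood as $+\infty$. By (B), the constant $C$ is the value of $L$ on a unit cube whenever $\Omega$ contains one.

To describe the proof, let $f(h)$ be the value of $L$ on cubes of side $h$, and suppose that $A$ meets $M$ cells of a grid of side $h$. If $|A|>0$, then by compactness nearly all of these cells are nearly filled by $A$. Sharing the points equally among cells therefore bounds $\Lu(A)$ above by about $f(h)M^{-\sigma}$. Jensen's inequality bounds $\Ll(A)$ below by about the same quantity.

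The main observation is that \emph{$f$ need not be known for these bounds to match}. Their matching shows at once that $L(A)$ exists and that $L(A)|A|^\sigma=\lim_{h\to0}f(h)h^{d\sigma}$, a number independent of $A$. It also forces near equality in Jensen's inequality, which gives (C).

Dividing into equal cubes and allocating points by convexity is a classical method; see \cite{Z}, \cite[\S6]{GL}, and \cite{HS}. Shrinking cubes to separate them is taken from \cite{HS,HSV}, and outer approximation by a grid appears in \cite{HSV,ARVW}. What we add is to apply these devices directly to the compact set, with $f$ undetermined, so that one estimate replaces all the stages listed above.

\section{Translation invariant short-range functionals}
\subsection{General properties}\label{sec:general}

We recall the definitions of \cite[\S2.1]{HSV}. Each functional comes with a constant $\varsigma\ne0$ whose sign records the direction of monotonicity. No relation between $\varsigma$ and $\tau$ is assumed.

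\begin{definition}\label{def:mono}
The functional $\e$ is \emph{set-monotonic} if $\Ll$ and $\Lu$ are both nonincreasing with respect to inclusion when $\varsigma>0$, and both nondecreasing when $\varsigma<0$.
\end{definition}

This is implied by the condition in \cite{HSV}, which compares the lower limit on one set with the upper limit on the other.

\begin{definition}
The functional $\e$ has \emph{translation-invariant asymptotics on cubes} if there is a function $f$ such that $L(Q)=f(h)\in(0,\infty)$ for every cube $Q\subset\Omega$ of side $h$.
\end{definition}

\begin{definition}\label{def:short}
The functional $\e$ is \emph{short-range} if, for any cubes $Q_1,\dots,Q_M\subset\Omega$ with disjoint interiors and union $U$, and any compact $A$ with $|A\cap U|>0$,
\begin{equation}\label{eq:short}
  \lim_{N\to\infty}
  \frac{\sum_{m=1}^M\e(\omega_N\cap Q_m,\,A\cap Q_m)}{\e(\omega_N\cap U,\,A\cap U)}=1
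\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $\omega_N$ is a minimizer on $A$;
\item[(ii)] $\omega_N$ is a union of $N_m$-point minimizers on the sets $A\cap Q_m$, where $\sum_mN_m=N$ and every $N_m\to\infty$. If $\varsigma>0$, this case is required only for pairwise disjoint cubes.
\end{itemize}
\end{definition}

As in \cite{HSV}, a point on a shared face is assigned to one cube. In case (ii) it stays with its own piece, so that the numerator is $\sum_mE_{N_m}(A\cap Q_m)$. The existence of the limit \eqref{eq:short} includes, as usual, that the denominator is nonzero for large $N$. The case $|A\cap U|=0$, also covered by the definition in \cite{HSV}, will not be needed.

\begin{definition}\label{def:cont}
The functional $\e$ has the \emph{continuity property on cubes} if for each $\varepsilon\in(0,1)$ there is $\delta(\varepsilon)>0$ such that, for every cube $Q\subset\Omega$ and every compact $D\subset Q$ with $|Q\setminus D|\le\delta(\varepsilon)|Q|$,
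\[
  (1-\varepsilon)\Lu(D)\le L(Q)\quad\text{if }\varsigma>0,
  \qquad\qquad
  L(Q)\le(1+\varepsilon)\Ll(D)\quad\text{if }\varsigma<0.
\]
\end{definition}

For the rest of this section, $\e$ and $\tau$ satisfy the hypotheses of Theorem~\ref{thm:main}.

\subsection{Regular variation of the rate}

Part (A) is the monotone case of Karamata's characterization theorem \cite[Thm.~1.4.1]{BGT}. This case is classical and elementary, and we include its proof.

\begin{lemma}\label{lem:rate}
There is $\sigma\in(-\infty,-1)\cup(0,\infty)$ such that
\begin{equation}\label{eq:ratio}
  \frac{\tau(v)}{\tau(u)}\to\beta^{1+\sigma}
  \qquad\text{whenever } u,v\to\infty\text{ and }\frac vu\to\beta\in[0,\infty).
\end{equation}
Moreover, $\tau\uparrow\infty$ if $\sigma>0$, and $\tau\downarrow0$ if $\sigma<-1$.
\end{lemma}

\begin{proof}
The numbers $t>0$ for which the limit \eqref{eq:rate} exists in $(0,\infty)$ form a multiplicative group $G$. On $G$ this limit, still denoted by $w$, is monotone and multiplicative. By strict convexity $w$ has at most two zeros in $T$. Hence $G$ is uncountable, and so dense in $(0,\infty)$.

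Let $s,t\in G$ exceed $1$. If $j,k$ are integers with $t^k\le s^j<t^{k+1}$, then $j\log w(s)$ lies between $k\log w(t)$ and $(k+1)\log w(t)$. Letting $j\to\infty$ gives $\log w(s)/\log s=\log w(t)/\log t$. Thus $w(t)=t^{1+\sigma}$ on $G$ for some $\sigma$, and strict convexity excludes $-1\le\sigma\le0$. The last assertion follows by iterating \eqref{eq:rate} with a fixed $t>1$ in $G$.

For \eqref{eq:ratio}, take $s<\beta<t$ in $G$. Eventually $\tau(v)$ lies between $\tau(su)$ and $\tau(tu)$; now let $s,t\to\beta$. If $\beta=0$, comparison with $\tau(tu)$ alone suffices.
\end{proof}

\subsection{Estimates on a grid}\label{sec:grid}

Fix a compact $A$ with $|A|>0$ and a sequence $\omega_N$ of minimizers on $A$. For each small $h>0$ choose a cubic grid of side $h$, translated so that its faces miss the countable set $\bigcup_N\omega_N$. Let $Q_1,\dots,Q_M$ be the cells that meet $A$, and put
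\[
  A_m=A\cap Q_m,\qquad N_m=\#(\omega_N\cap Q_m),\qquad\text{so that }\sum_mN_m=N.
\]
Limits in $N$ are always taken with $h$ fixed. The symbol $o(1)$ refers to $h\to0$ and is uniform in $m$.

The cells cover $A$ and lie in its closed $h\sqrt d$-neighborhood. Since $A$ is compact, they lie in $\Omega$ for small $h$, and
\begin{equation}\label{eq:volume}
  \sum_{m=1}^M|Q_m\setminus A|=Mh^d-|A|\to0.
\end{equation}
We may therefore choose $\theta=\theta(h)\in(0,1)$, with $\theta\to0$, so that this sum is at most $\theta^2Mh^d$. Call a cell \emph{full} if $|Q_m\setminus A|<\theta h^d$. Then at most $\theta M$ cells are not full. By monotonicity and the continuity property,
\begin{equation}\label{eq:cell}
  \Ll(D),\ \Lu(D)=(1+o(1))f(h)
  \qquad\text{uniformly for compact }D\subset Q_m\text{ with }|Q_m\setminus D|<\theta h^d.
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\Lu(A)\le(1+o(1))f(h)M^{-\sigma}$. In particular, $\Lu(A)<\infty$, and $\sigma>0$ implies $\varsigma>0$.
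\end{lemma}

\begin{proof}
If $\varsigma<0$, let $D_1,\dots,D_k$ be all the cells; their union $D$ contains $A$. If $\varsigma>0$, shrink each full cell $Q_m$ about its center to a cube $Q_m'$, so slightly that $|Q_m\setminus(A\cap Q_m')|<\theta h^d$. Let $D_1,\dots,D_k$ be the sets $A\cap Q_m'$; they lie in disjoint cubes, and their union $D$ is contained in $A$.

In both cases $k=(1+o(1))M$, each $D_j$ satisfies \eqref{eq:cell}, and $\Lu(A)\le\Lu(D)$. Place on each $D_j$ a minimizer with $\lfloor N/k\rfloor$ or $\lceil N/k\rceil$ points, $N$ in total. Their union is a competitor on $D$, so Definition~\ref{def:short}(ii) and \eqref{eq:ratio} give
\[
  \Lu(A)\le\Lu(D)\le k^{-1-\sigma}\sum_{j=1}^k\Lu(D_j)=(1+o(1))f(h)M^{-\sigma}.
\]

Suppose that $\sigma>0$ and $\varsigma<0$, and apply this bound to a cube $A$. For small $h$ monotonicity gives $f(h)\le L(A)$, whence $1\le(1+o(1))M^{-\sigma}$. This is impossible, since $M\to\infty$.
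\end{proof}

For the lower bound, let $S$ be the set of all indices $1,\dots,M$ if $\sigma>0$, and the set of indices of full cells if $\sigma<-1$. In either case $n:=\#S=(1+o(1))M$.

\begin{lemma}\label{lem:lower}
If $E_N(A)/\tau(N)\to\ell$ and $N_m/N\to\beta_m$, $1\le m\le M$, along a subsequence, then
\[
  \ell\ge(1+o(1))f(h)\sum_{m\in S}\beta_m^{1+\sigma}.
\]
\end{lemma}

\begin{proof}
For $m\in S$ we have $\Ll(A_m)\ge(1+o(1))f(h)>0$. This follows from \eqref{eq:cell} if $\sigma<-1$, and from monotonicity if $\sigma>0$, since then $\varsigma>0$. By Definition~\ref{def:short}(i), along the subsequence,
\[
  \ell=\lim_N\sum_{m=1}^M\frac{\e(\omega_N\cap Q_m,A_m)}{\tau(N)}.
\]
Discard the terms with $m\notin S$ and, if $\sigma>0$, those with $\beta_m=0$. For a remaining term, provided that $N_m\to\infty$, relation \eqref{eq:ratio} gives
\[
  \liminf_N\frac{\e(\omega_N\cap Q_m,A_m)}{\tau(N)}
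  \ge\liminf_N\frac{E_{N_m}(A_m)}{\tau(N_m)}\cdot\frac{\tau(N_m)}{\tau(N)}
  \ge\Ll(A_m)\,\beta_m^{1+\sigma}.
\]
Summing these bounds proves the lemma, once we check that $N_m\to\infty$.

For $\sigma>0$ this holds because $\beta_m>0$. Let $\sigma<-1$, and suppose that a full cell $Q_m$ has $N_m\le K$ for infinitely many $N$. A sufficiently fine grid has more than $K$ cells $R\subset Q_m$ with $|A\cap R|>0$, and one such $R$ misses $\omega_N$ for infinitely many $N$. For these $N$, the constant $\e(\varnothing,A\cap R)$ is a term of the numerator of \eqref{eq:short} for the finer grid. That numerator is asymptotic to $E_N(A)=O(\tau(N))$, which tends to $0$, so the constant is $0$. But for the same $N$ it is the denominator of \eqref{eq:short} for the single cube $R$, a contradiction.
\end{proof}

\subsection{Asymptotics and limiting distribution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
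Part (A) is contained in Lemma~\ref{lem:rate}.

Let $A$ and $\omega_N$ be as in Section~\ref{sec:grid}. Consider a subsequence along which $E_N(A)/\tau(N)$ converges to some $\ell<\infty$ and the counting measures converge weak$^*$ to some $\mu$. Every subsequence contains one of this kind, so it suffices to identify $\ell$ and $\mu$. For each $h$, pass to a further subsequence along which $N_m/N\to\beta_m$ for all $m$. Then $\sum_m\beta_m=1$, while $\ell$ and $\mu$ do not depend on $h$.

We use Jensen's inequality with its remainder. Put
\[
  \varphi(x)=x^{1+\sigma}-1-(1+\sigma)(x-1),
  \qquad
  \Delta=\frac1n\sum_{m\in S}\varphi(n\beta_m).
\]
The function $\varphi:[0,\infty)\to[0,\infty]$ is convex and vanishes only at $1$. We have
\[
  n^{\sigma}\sum_{m\in S}\beta_m^{1+\sigma}
  =1+\Delta-(1+\sigma)\sum_{m\notin S}\beta_m\ \ge\ 1+\Delta,
\]
because either the last sum is empty or $1+\sigma<0$. Since $n/M\to1$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} combine to give
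\begin{equation}\label{eq:main}
  (1+o(1))(1+\Delta)\ \le\ \frac{\ell}{f(h)M^{-\sigma}}\ \le\ 1+o(1).
\end{equation}
As $\Delta\ge0$, it follows that $\ell>0$, that $f(h)M^{-\sigma}\to\ell$, and that $\Delta\to0$.

\medskip\noindent\textbf{Proof of (B).}
By \eqref{eq:main} and \eqref{eq:volume},
\[
  f(h)h^{d\sigma}=f(h)M^{-\sigma}\,(Mh^d)^{\sigma}\longrightarrow\ell\,|A|^\sigma\in(0,\infty).
\]
The left side depends neither on $A$ nor on the subsequence. Denoting its limit by $C$, we obtain $L(A)=C|A|^{-\sigma}$ whenever $|A|>0$. Applied to two nested cubes, this shows that $\sgn\varsigma=\sgn\sigma$.

If $B$ is compact and $|B|=0$, its closed $r$-neighborhoods have positive measures tending to $0$ with $r$. Monotonicity then gives $L(B)=\infty$ for $\sigma>0$ and $L(B)=0$ for $\sigma<-1$, as required.

\medskip\noindent\textbf{Proof of (C).}
For $0<\eta<1$, convexity of $\varphi$ gives
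\[
  |x-1|\le\eta+K_\eta\,\varphi(x)\quad(x\ge0),
  \qquad K_\eta=\frac{\eta}{\min\{\varphi(1-\eta),\varphi(1+\eta)\}}.
\]
Hence $\sum_{m\in S}|\beta_m-1/n|\le\eta+K_\eta\Delta$. Since $\Delta\to0$ and $\eta$ is arbitrary, this sum tends to $0$. Consequently $\sum_{m\notin S}\beta_m\to0$ and, because $n/M\to1$,
\begin{equation}\label{eq:equal}
  \sum_{m=1}^M\Big|\beta_m-\frac1M\Big|\to0.
\end{equation}
Let $g$ be continuous on $A$ and pick $x_m\in A_m$. Then
\begin{align*}
  \int g\,d\mu
  &=\sum_m\beta_m\,g(x_m)+o(1)
   =\frac1M\sum_m g(x_m)+o(1)\\
  &=\frac1{|A|}\sum_m|A_m|\,g(x_m)+o(1)
   =\frac1{|A|}\int_Ag(x)\,dx+o(1).
\end{align*}
The first and last equalities use uniform continuity of $g$, the second uses \eqref{eq:equal}, and the third uses \eqref{eq:volume}. Letting $h\to0$ identifies $\mu$ as the normalized Lebesgue measure on $A$.
\end{proof}

\section{Further remarks}

We close with two comments on the hypotheses. Neither is used in the proof above.

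\medskip\noindent\textbf{Vanishing denominators.}
The nonvanishing of the denominator in \eqref{eq:short} played a role only at the end of Lemma~\ref{lem:lower}, for $\sigma<-1$. There it could be replaced by the condition that $\e(\varnothing,D)>0$ whenever $|D|>0$, which holds for the quantization error with its natural value $+\infty$. One cannot, however, simply read $0/0$ as $1$.

Indeed, let $\e(\omega,A)=\sum_x1/n_x$, where $x$ runs over the distinct points of $\omega$ and $n_x$ is the multiplicity of $x$. This functional is lower semicontinuous, since a small perturbation can only split multiple points. Its minimizers consist of $N$ coincident points, so $L\equiv1$ for $\tau(u)=1/u$. With $\varsigma>0$, monotonicity, (a), and (c) hold, and the numerator in \eqref{eq:short} always equals the denominator. Yet (B) and (C) fail.

\medskip\noindent\textbf{Functionals with negative values.}
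In \cite{HSV}, a functional that does not depend on the set is only required to be bounded below by a constant $E_0$. This case is covered as well. If $\sigma>0$, the proof is unchanged, because the terms discarded in Lemma~\ref{lem:lower} are at least $E_0/\tau(N)\to0$.

The case $\sigma<-1$ cannot occur for such a functional. To see this, consider minimizers on a cube $A$. No subcube is empty for infinitely many $N$, since \eqref{eq:short} for two cubes inside it would then contain the quotient $2\e(\varnothing)/\e(\varnothing)$ infinitely often. As every subcube contains arbitrarily many disjoint ones, the number of points in each subcube tends to infinity. Now divide $A$ into $2^d$ equal cubes $Q_m$, and let $\beta_m\le1$ be the limiting fractions of points along a subsequence. Since $\e$ does not depend on the set, $L(Q_m)\ge L(A)$. Then \eqref{eq:short} and \eqref{eq:ratio} give
\[
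  L(A)\ge\sum_m\beta_m^{1+\sigma}L(Q_m)\ge2^dL(A),
\]
contradicting (a).

\end{document}
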